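# Foulkes characters above their minimal constituents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paget and Wildon determined the dominance-minimal constituents of the Foulkes character $\phi^{(m^n)}$. Their theorem gives a necessary condition for an irreducible character to occur. We prove converses to it. For odd $m\ge3$, the constituents fill the polytope spanned by the minimal ones, apart from a boundary layer whose relative width tends to zero. For every fixed $m\ge 3$, almost all irreducible characters of $S_{mn}$ occur. We also find asymptotically the least degree of an invariant of forms of odd degree.

## 1. Introduction

Fix $m$. For $\lambda\vdash mn$, let $a(\lambda)=\langle\phi^{(m^n)},\chi^\lambda\rangle=\langle s_n\circ s_m,s_\lambda\rangle$. We say that $\lambda$ *occurs* if $a(\lambda)>0$. A *set family of type* $\lambda$ is a set of distinct $m$-subsets of $\mathbb N$, exactly $\lambda'_j$ of which contain $j$, for each $j$. Let $K(\lambda)$ be the number of such families.

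### Known results

Paget and Wildon [PW1, Theorems 2.6 and 2.7] proved the following.

- For even $m$, the unique minimal occurring partition is $(m^n)$.
- For odd $m$, the minimal occurring partitions are the minimal types of set families, and for these $a(\lambda)=K(\lambda)$.

The strongest extension I know determines the minimal and maximal constituents of every plethysm $s_\nu\circ s_\kappa$, with multiplicities ([PW2] and [dBPW, Theorem 1.5]).

Much less is known between the extremes. For odd $m$, $a(\lambda)$ lies between the number of closed (shifted) families of type $\lambda$ and $K(\lambda)$ [KR, FI]. For even $m$, every partition with at most $n$ parts, all even, occurs. This is Weintraub's conjecture, proved in [BCI] and again in [MM]. Many partitions with a very long first row occur [BIP]. Deciding occurrence is NP-hard for each fixed $m\ge3$ [FI].

### New results

Let $m$ be odd. Call $i$ *free* for $\lambda$ if some set family has a type $\tau\lhd\lambda$ with $\tau'_1+\dots+\tau'_i>\lambda'_1+\dots+\lambda'_i$.

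**Theorem 1.** *Let $m$ be odd, $\lambda\vdash mn$ and $d=\lambda_1$. Suppose that every free $i$ satisfies*
$$(\lambda'_i-\lambda'_{i+1})^2>m(d-m)\binom{d-2}{m-1}.$$
*Then $\lambda$ occurs if and only if there is a set family of type $\lambda$.*

A minimal type has no free index, so this contains the odd case of [PW1, Theorem 2.6]. The required gaps are $O(d^{m/2})$, while the average gap can have order $d^{m-2}$. Our main theorem needs no gaps at all.

**Theorem 2.** *For each odd $m\ge3$ there are $\gamma>0$ and $d_0$ with the following property. Let $\lambda\vdash mn$, $d=\lambda_1\ge d_0$ and $\varepsilon=d^{-\gamma}$. Suppose there are real numbers $p_e\in[\varepsilon,1-\varepsilon]$, indexed by the $m$-subsets of $\{1,\dots,d\}$, with $\sum_{e\ni j}p_e=\lambda'_j$ for all $j$. Then $\lambda$ occurs, and*
$$K(\lambda)^{1-\varepsilon}\le a(\lambda)\le K(\lambda).$$

To interpret this, take the minimal occurring partitions with at most $d$ columns, for all $n$. By [PW1], the permutations of their conjugates have convex hull
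$$\mathcal Z=\Big\{\sum_e p_e\mathbf 1_e: 0\le p_e\le1\Big\}\subset\mathbb R^d,$$
and every occurring $\lambda$ with at most $d$ columns has $\lambda'\in\mathcal Z$. Theorem 2 gives the converse after shrinking $\mathcal Z$ about its centre by the factor $1-2d^{-\gamma}$. It also extends the formula $a=K$ to this region on the logarithmic scale. Some shrinking is necessary: $(mn-1,1)$ is a type for $n\ge2$ but does not occur.

For even $m$, the necessary condition of [PW1] says that the average part is at least $m$. Here we prove the following converse.

**Theorem 3.** *For each even $m\ge4$ and each $\theta>0$ there is $C$ such that $\lambda\vdash mn$ occurs whenever at least $\max(C,\theta\ell(\lambda))$ of its parts are at least $C$.*

**Theorem 4.** *For each fixed $m\ge3$, the proportion of irreducible characters of $S_{mn}$ occurring in $\phi^{(m^n)}$ tends to $1$ as $n\to\infty$.*

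This fails for $m=2$, where only partitions with even parts occur.

The least degree of an $\mathrm{SL}_\ell$-invariant of forms of degree $m$ was studied in [BI]. For even $m$ it equals $\ell$, by a result of Howe.

**Theorem 5.** *Fix odd $m\ge3$ and $\theta>0$, and put $n_*=\frac{\ell}{m}\big((m-1)!\,\ell\big)^{1/(m-1)}$. Forms of degree $m$ in $\ell$ variables have no nonconstant $\mathrm{SL}_\ell$-invariant of degree below $n_*$. For large $\ell$, they have a nonzero invariant of every degree $n\ge(1+\theta)n_*$ with $\ell\mid mn$.*

For cubic forms the least degree is therefore $(\sqrt2/3+o(1))\ell^{3/2}$. The lower bound follows from [PW1]; the existence statement is the new part.

These results do not classify all constituents, and the constants in Theorems 2 and 3 are not made explicit.

Theorem 2 is proved by a local limit argument on the unitary group. Its use of independent random variables with prescribed means follows Barvinok and Hartigan [BH]. The integral is oscillatory, and we deform the contour until its phase is nearly constant. The idea of cutting diagrams into pieces, used in §§4–5, comes from [BIP] and [LS].

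## 2. Preliminaries and proof of Theorem 1

Write $V_\mu$ for the irreducible representation of highest weight $\mu$. For $k\ge\ell(\lambda)$, $a(\lambda)$ is the multiplicity of $V_\lambda$ in $\mathrm{Sym}^n\mathrm{Sym}^m\mathbb C^k$. For $d\ge\lambda_1$, it is also the multiplicity of $V_{\lambda'}$ in $\Lambda^n\Lambda^m\mathbb C^d$ if $m$ is odd, and in $\mathrm{Sym}^n\Lambda^m\mathbb C^d$ if $m$ is even (see [FI, §2]). Multiplying highest weight vectors in polynomial rings gives two standard rules.

- **(Col)** If the columns of $\lambda$ can be divided into groups, each forming an occurring partition, then $\lambda$ occurs.
- **(Row)** For even $m$, the same holds with rows in place of columns.

*Proof of Theorem 1.* Put $\mu=\lambda'$ and $W=\Lambda^m\mathbb C^d$. The $\mu$-weight space of $\Lambda^nW$ has dimension $K(\lambda)$, so $a(\lambda)\le K(\lambda)$.

Suppose $K(\lambda)>0$. The Casimir operator $\mathcal C=\sum E_{ab}E_{ba}$ acts on $V_\nu$ by $c(\nu)=\sum_a\nu_a(\nu_a+d+1-2a)$. A vector $w$ of any weight $\omega$ satisfies
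$$\langle\mathcal Cw,w\rangle=c(\omega)|w|^2+2\sum_{a<b}|E_{ab}w|^2.\tag{1}$$
Among the constituents $V_\nu$ of $\Lambda^nW$ with $\nu\unrhd\mu$, choose one with $c(\nu)$ least. Let $v$ be a unit highest weight vector in it.

Suppose $\nu\ne\mu$. Write $\nu-\mu=\sum k_i\alpha_i$ in simple roots, put $k_0=k_d=0$, and choose $i$ with $k_i$ maximal. Then $i$ is free, $\nu-\alpha_i\unrhd\mu$, and
$$g:=\nu_i-\nu_{i+1}=\mu_i-\mu_{i+1}+2k_i-k_{i-1}-k_{i+1}\ge\mu_i-\mu_{i+1}.$$

For each $(m-1)$-set $A$ avoiding $i$ and $i+1$, put $e=A\cup\{i\}$ and $f=A\cup\{i+1\}$. Let $X_A\in\mathfrak{gl}(W)$ be the matrix unit sending the basis vector $e$ to $f$. Since $\sum_A[X_A^*,X_A]=E_{ii}-E_{i+1,i+1}$, we have $\sum_A|X_Av|^2\ge g$.

The vector $X_Av$ has weight $\nu-\alpha_i$. Every constituent with that weight has highest weight dominating $\mu$, so its Casimir eigenvalue is at least $c(\nu)$. As $c(\nu-\alpha_i)=c(\nu)-2g$, equation (1) gives
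$$g|X_Av|^2\le\sum_{a<b}\big|[E_{ab},X_A]v\big|^2.$$

In $\mathrm{End}(W)$, the product $E_{ab}X_A$ is nonzero only if $a\notin f$ and $b\in f$. The product $X_AE_{ab}$ is nonzero only if $a\in e$ and $b\notin e$. Exactly $m(d-m)$ pairs $a<b$ satisfy at least one of these conditions, and only $(i,i+1)$ satisfies both. Each nonzero commutator is a signed matrix unit or a difference of two diagonal matrix units, so it has norm at most $1$ on $\Lambda^nW$.

Summing over $A$ gives $g^2\le m(d-m)\binom{d-2}{m-1}$, contrary to the hypothesis. Hence $\nu=\mu$. ∎

## 3. Proof of Theorem 2

Let $W$ be any nonzero subrepresentation of $(\mathbb C^d)^{\otimes m}$, with an orthonormal basis $\mathcal E$ of weight vectors. The exterior algebra $\Lambda W$ has an orthonormal basis indexed by the subsets $\mathcal S\subseteq\mathcal E$. Given $p\in[0,1]^{\mathcal E}$, let $\rho$ be the diagonal operator on $\Lambda W$ with entries
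$$\rho(\mathcal S)=\prod_{e\in\mathcal S}p_e\prod_{e\notin\mathcal S}(1-p_e).$$

**Proposition 6.** *For each $m\ge3$ there is $\gamma_0>0$ such that the following holds for large $d$. Suppose that all $p_e\in[d^{-\gamma_0},1-d^{-\gamma_0}]$, and that $\mu=\sum_e p_e\,\mathrm{wt}(e)$ is a partition of a multiple of $m$. Let $\Pi$ be the orthogonal projection onto the highest weight vectors of weight $\mu$ in $\Lambda W$. Then $\operatorname{tr}(\rho\Pi)\ge\exp(-d^{9/4})$.*

The proposition applies to every plethysm $s_{(1^n)}\circ s_\kappa$ with $|\kappa|\ge3$. We need only $W=\Lambda^m\mathbb C^d$.

*Deduction of Theorem 2.* Take $\gamma=\min(\gamma_0/2,1/10)$ and $\mu=\lambda'$. Since $a(\lambda)=\operatorname{rank}\Pi$, the proposition shows that $\lambda$ occurs.

Let $p^*$ be the average indicator vector of the $K(\lambda)$ set families, and put $p'=(1-\varepsilon)p^*+\varepsilon p$. Then $p'_e\in[\varepsilon^2,1-\varepsilon^2]$, so the proposition applies to $p'$ and its operator $\rho'$. Let $\mathcal H$ be the entropy of the product distribution $\rho'$. Concavity and subadditivity of entropy give
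$$\mathcal H\ge(1-\varepsilon)\log K(\lambda)+\varepsilon^2\binom dm.$$

Put $t=d^{m-1/3}$. By Hoeffding's inequality, the entries of $\rho'$ exceeding $e^{t-\mathcal H}$ have sum at most
$$\exp\big(-2t^2/(d^m\log^2d)\big)\le\tfrac12\exp(-d^{9/4}).$$
The other entries contribute at most $a(\lambda)e^{t-\mathcal H}$ to $\operatorname{tr}(\rho'\Pi)$. Hence $\log a(\lambda)\ge\mathcal H-2t\ge(1-\varepsilon)\log K(\lambda)$ for large $d$. ∎

The rest of this section proves Proposition 6. If it were false, there would be a sequence of counterexamples with $d\to\infty$ and $p_e\in[\varepsilon,1-\varepsilon]$, where now $\varepsilon=d^{-o(1)}$. We work along such a sequence.

The positive constants $c,C$ depend only on $m$. We write $x\lesssim y$ for a uniform bound $|x|\le d^{o(1)}y$. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $|\cdot|$. Let $\mathfrak h$ be the space of Hermitian $d\times d$ matrices, with the form $\langle X,Y\rangle=\operatorname{tr}XY$, extended complex bilinearly. Traces of operators on $\mathfrak h$ are written $\operatorname{Tr}$. Put
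$$L=d^{m-1}\ge d^2,\qquad \delta=d^{-1/20},\qquad R=d^{1/100},$$
$$\Omega=\{X\in\mathfrak h:\|X\|<2\delta,\ |X|<2R\}.$$

### 3.1. An integral formula

Let $\pi$ be the action of $U(d)$ on $W$, and regard $p$ as a diagonal operator on $W$. Then $\operatorname{tr}(\rho\,\Lambda\pi(u))=\det(1-p+p\pi(u))$.

The highest weight matrix coefficient of $V_\mu$ is the product of the leading principal minors of sizes $\mu'_1,\dots,\mu'_{\mu_1}$. Let $P_k$ be the projection onto the first $k$ coordinates, and define
$$\sigma(u)=\pi(u)\oplus\bar u^{\oplus\mu_1},\qquad P=p\oplus\bigoplus_iP_{\mu'_i},\qquad\Phi(u)=\det(1-P+P\sigma(u)).$$
Schur orthogonality gives
$$\operatorname{tr}(\rho\Pi)=\frac{\dim V_\mu}{\operatorname{vol}U(d)}\int_{U(d)}\Phi(u)\,du.\tag{2}$$
We normalize Haar measure so that, for $u=e^{iX}$ with $\|X\|<\pi$,
$$du=j(X)\,dX,\qquad j(X)=\det\frac{\sin(\operatorname{ad}X/2)}{\operatorname{ad}X/2}\in[0,1].$$
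Then $\operatorname{vol}U(d)\le1$ for large $d$, by comparison with the ball of radius $\pi\sqrt d$ in $\mathfrak h$. Since $m$ divides $|\mu|$, we have $\Phi(\zeta u)=\Phi(u)$ whenever $\zeta^m=1$.

Let $Y\mapsto\hat Y$ be the complexified differential of $\sigma$. The definition of $\mu$, the inclusion $W\subseteq(\mathbb C^d)^{\otimes m}$ and the bound $\mu_1\le mL$ give
$$\operatorname{tr}(P\hat Y)=0,\qquad\|\hat Y\|\le m\|Y\|,\qquad|\hat Y|\le C\sqrt L\,|Y|.\tag{3}$$

For a Hermitian operator $A$ on the space of $\sigma$, put
$$q(A)=\operatorname{tr}(PA(1-P)A)=\sum_{e,f}P_{ee}(1-P_{ff})|A_{ef}|^2.$$
If $A_W$ is the block of $A$ on $W$, then $\frac\varepsilon2|A_W|^2\le q(A)\le|A|^2$.

We need two global bounds. With $\operatorname{Re}$ and $\operatorname{Im}$ denoting Hermitian parts,
$$|\Phi(u)|\le\exp\Big(-\tfrac12q(\operatorname{Im}\sigma(u))-\tfrac12q(1-\operatorname{Re}\sigma(u))\Big),\tag{4}$$
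$$|\pi(u)-1|^2\ge cL\min_{\zeta^m=1}|u-\zeta|^2.\tag{5}$$

For (4), let $N=1+P^{1/2}(\sigma(u)-1)P^{1/2}$. Then $|\Phi(u)|^2=\det N^*N\le\exp\operatorname{tr}(N^*N-1)$. Expanding the trace and using unitarity gives (4).

For (5), let $x_a$ be the eigenvalues of $u$. Every squarefree weight of degree $m$ occurs in $W$. So $|\pi(u)-1|^2\ge\binom dm\tau^2$, where $\tau^2$ is the mean of $|\prod_{a\in e}x_a-1|^2$ over the $m$-sets $e$. Comparing sets that differ in one element shows that the mean of $|x_a-x_b|^2$ is at most $4\tau^2$. Fix $b$ for which the mean over $a$ is at most $4\tau^2$. The triangle inequality then gives $|x_b^m-1|\le(2m+1)\tau$. Hence $|u-\zeta|^2\le Cd\tau^2$ for some $\zeta$, proving (5).

Put $Q(X)=q(\hat X)$. By (3) and the infinitesimal form of (5),
$$c\varepsilon L|X|^2\le Q(X)\le CL|X|^2,\qquad\mathcal G:=\int_{\mathfrak h}e^{-Q/2}\,dX\ge e^{-Cd^2\log d}.$$

### 3.2. Away from the centre

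**Lemma 7.** *The integral of $|\Phi|$ outside $\bigcup_{\zeta^m=1}\zeta\exp(i\Omega/2)$ is $O(\mathcal Ge^{-d^{7/4}})$.*

*Proof.* By symmetry we may assume that the minimum in (5) is attained at $\zeta=1$. Write $u=e^{iX}$ with $\|X\|\le\pi$. If $|X|\ge R$, then (4) and (5) give $|\Phi(u)|\le e^{-c\varepsilon LR^2}$. This suffices, because $\varepsilon LR^2/(d^2\log d)\to\infty$.

It remains to treat $|X|<R$ and $\|X\|\ge\delta$. One eigenvalue of $X$ has modulus in $[\delta,\pi]$, and at least half have modulus at most $2R/\sqrt d=o(\delta)$. So at least $cL$ sums of $m$ eigenvalues with distinct indices lie at distance at least $\delta/2$ from $2\pi\mathbb Z$. Therefore
$$q(1-\operatorname{Re}\sigma(u))\ge c\varepsilon L\delta^4.\tag{6}$$

Put $\eta=d^{-1/3}$. The spectral part of $X$ with eigenvalues of modulus above $\eta$ has rank at most $R^2/\eta^2$. Write it as $\sum\pm w_iw_i^*$ and round the vectors $w_i$. This produces a fixed set $\mathcal Y\subset\mathfrak h$ of size $\exp(O(d^{5/3}R^2\log d))$ such that, for each $X$ under consideration, some $Y\in\mathcal Y$ has $|Y|\le2R$ and $\|X-Y\|\le2\eta$.

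Then $u=e^{iY}e^{iX'}$ with $\|X'\|\le C\eta$ and $|X'|\le CR$. By (3),
$$\big|\sigma(u)-e^{i\hat Y}-i\hat X'\big|\le C\sqrt L\,R\eta,$$
and so
$$q(\operatorname{Im}\sigma(u))\ge q(\sin\hat Y+\hat X')-CLR^2\eta.$$
Completing the square gives $\int_{\mathfrak h}\exp(-\frac12q(\sin\hat Y+\hat X'))\,dX'\le\mathcal G$. By (4), (6) and the invariance of Haar measure, the remaining integral is at most
$$\mathcal G\exp\big(Cd^{5/3}R^2\log d+CLR^2\eta-c\varepsilon L\delta^4\big).$$
The positive terms are $O(Ld^{-0.3})$, while $\varepsilon L\delta^4=Ld^{-0.2-o(1)}$. ∎

### 3.3. The deformed contour

For complex $X$ with $\|X\|\le c$, write $\Phi(e^{iX})j(X)=e^{-S(X)}$ with $S(0)=0$. By (3) there is no linear term, so $S=\sum_{k\ge2}S_k$ with $S_k$ homogeneous of degree $k$. We also write $S_k$ for the associated symmetric multilinear form.

Expand the logarithms as traces. Hölder's inequality, (3) and $|\operatorname{ad}Y|\le2\sqrt d|Y|$ give
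$$|S_k(Y_1,\dots,Y_k)|\le C^kL\,|Y_1|\,|Y_2|\prod_{i\ge3}\|Y_i\|.\tag{7}$$
Since $\Phi(u^{-1})=\overline{\Phi(u)}$, we have $S(-X^*)=\overline{S(X)}$. Thus on $\mathfrak h$ the form $S_k$ is real for even $k$ and imaginary for odd $k$. Also
$$S_2(X)=\tfrac12Q(X)+O(d|X|^2)=:\tfrac12\langle HX,X\rangle,\qquad c\varepsilon L\le H\le CL.$$

Define symmetric bilinear maps $T,B:\mathfrak h\times\mathfrak h\to\mathfrak h$ and operators $J_X$ on $\mathfrak h$ by
$$S_3(X,Y,Y')=i\langle T(X,Y),Y'\rangle,\qquad B=-H^{-1}T,\qquad J_X=2B(X,\cdot).$$
Then
$$|B(X,Y)|\lesssim\|X\|\,|Y|,\qquad\|J_X\|\lesssim\|X\|,\qquad|J_X|\lesssim\sqrt d\,|X|.\tag{8}$$
The first two bounds follow from (7). For the third, take a standard Gaussian $\Gamma\in\mathfrak h$ and use $|J_X|^2=4\,\mathbb E|B(\Gamma,X)|^2$ and $\mathbb E\|\Gamma\|^2\le Cd$.

Define $b\in\mathfrak h$ by $\langle Hb,X\rangle=\operatorname{Tr}J_X$. Since $|\operatorname{Tr}J_X|\le d|J_X|$, we have $|b|\lesssim d^{3/2}/L$. For $X\in\Omega$, put
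$$D_0=b+B(X,X),\qquad D_1=-3B(D_0,D_0),\qquad D=D_0+D_1.$$
The derivative of the map $X\mapsto D$ is $M=J_X-3J_{D_0}J_X$.

A dot will denote differentiation in a direction $Y\in\mathfrak h$ with $|Y|=1$. Thus $\dot D_0=J_XY$ and $\ddot D_0=2B(Y,Y)$. By (8), throughout $\Omega$,
$$|D_0|,\ |D|,\ |\ddot D_1|\lesssim\delta R,\qquad\|M\|\lesssim\delta,\qquad|\ddot D|\lesssim1,\qquad|\dot M|\lesssim\sqrt d.\tag{9}$$
Moreover $\ddot M=-3J_{\ddot D_0}J_X-6J_{\dot D_0}J_Y$ has trace norm $\lesssim dR$.

For $0\le t\le1$ we may therefore define
$$Z=X+itD,\qquad S^t(X)=S(Z)-\operatorname{Tr}\log(1+itM).$$
Then $e^{-S^t}dX$ is the pullback of $e^{-S(Z)}dZ$. As $D$ is even and $M$ is odd, $S^t(-X)=\overline{S^t(X)}$. So $F_t=\operatorname{Re}S^t$ is even and $\psi=\operatorname{Im}S^1$ is odd.

Put $s=\sqrt{d/L}$, so that $\sqrt d\,s\le1$. Write $O^*(y)$ for a quantity that is $\lesssim(1+\|X\|/s)^Cy$.

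**Lemma 8.** *Uniformly for $X\in\Omega$ and $0\le t\le1$:*

(a) *the Hessian of $F_t$ is at least $c\varepsilon L$;*

(b) $F_t-Q/2=O^*(d)$;

(c) $|\nabla\psi|=O^*(L\sqrt d\,s^4)$.

*Proof.* (a) We have $\|Z\|\lesssim\delta R$, $|Z|\lesssim R$ and $|\dot Z-Y|\lesssim\delta$. The second derivative of $S_2(Z)$ is
$$\langle H\dot Z,\dot Z\rangle-2it\langle T(Y,Y),Z\rangle+it\langle HZ,\ddot D_1\rangle.$$
By (7) and (9), this differs from $\langle HY,Y\rangle$ by $\lesssim L\delta R^2$. The second derivative of $\sum_{k\ge3}S_k(Z)$ is
$$\lesssim L\|Z\|\big(|\dot Z|^2+|Z||\ddot Z|\big)\lesssim L\delta R^2.$$
That of $\operatorname{Tr}\log(1+itM)$ is $\lesssim|\dot M|^2+dR\lesssim dR$. Since $\delta R^2=d^{-0.03}$, all these errors are $o(\varepsilon L)$.

For the other parts, (8) gives
$$\|X\|,\ \|Z\|,\ \|M\|,\ |\dot D_0|,\ |\dot D|=O^*(s),\qquad|X|,\ |Z|=O^*(\sqrt d\,s),$$
$$|D_0|,\ |D|=O^*(\sqrt d\,s^2),\qquad|D_1|,\ |\dot D_1|=O^*(s^2).$$
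In particular $\|D\|\le|D|=O^*(s)$ and $|M|\le d\|M\|=O^*(ds)$.

(b) We have
$$\operatorname{Re}(S_2+S_3)(Z)=S_2(X)-t^2S_2(D)-3t\langle T(X,X),D\rangle+t^3\langle T(D,D),D\rangle.$$
By (7), the last three terms and $\sum_{k\ge4}S_k(Z)$ are $O^*(Lds^4)$. Both $S_2(X)-Q(X)/2$ and $\operatorname{Re}\operatorname{Tr}\log(1+itM)=O(|M|^2)$ are $O^*(d^2s^2)$. Finally, $Lds^4=d^2s^2\le d$.

(c) Now $t=1$. The definition of $D$ gives the exact identity
$$\begin{aligned}\operatorname{Im}(S_2+S_3)(Z)&=\langle HD+T(X,X)-3T(D,D),X\rangle\\&=\operatorname{Tr}J_X-3\langle T(D+D_0,D_1),X\rangle.\end{aligned}$$
Also $\operatorname{Im}\operatorname{Tr}\log(1+iM)=\operatorname{Tr}\arctan M$. Hence
$$\begin{aligned}\psi={}&-3\langle T(D+D_0,D_1),X\rangle+4S_4(X,X,X,D)-4S_4(X,D,D,D)\\&+\operatorname{Im}\sum_{k\ge5}S_k(Z)+3\operatorname{Tr}(J_{D_0}J_X)+\operatorname{Tr}(M-\arctan M).\end{aligned}$$
By (7) and (8), the derivatives of these six terms are respectively $\lesssim$

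1. $L\big(|D+D_0||D_1|+|\dot D+\dot D_0||D_1|\|X\|+|D+D_0||\dot D_1|\|X\|\big)$;
2. $L\|X\|^2\big(|D|+|X||\dot D|\big)$;
3. $L\big(|D|^3+|D|^2|\dot D|\|X\|\big)$;
4. $L|Z|\|Z\|^3$;
5. $d\big(|\dot D_0||X|+|D_0|\big)$;
6. $\|M\||M||\dot M|$.

The first four are $O^*(L\sqrt d\,s^4)$. The last two are $O^*(d^{3/2}s^2)$, and $d^{3/2}s^2=L\sqrt d\,s^4$. ∎

### 3.4. Completion of the proof

We use two standard facts [BL, Le]. Suppose a probability measure on an open convex set has density proportional to $e^{-F}$, where the Hessian of $F$ is at least $\kappa>0$. Then:

- $\operatorname{Var}f\le\kappa^{-1}\mathbb E|\nabla f|^2$;
- $\Pr(f\ge\mathbb Ef+r)\le e^{-\kappa r^2/2}$ for every $1$-Lipschitz $f$.

Apply these with $\kappa=c\varepsilon L$ to $F_t$ on $\Omega$, and to $Q/2$ on $\Omega$ or on $\mathfrak h$. All these measures are even, so linear functions have mean zero. Hence $\mathbb E|X|^2\le d^2/\kappa\lesssim1$. A $\frac14$-net of the unit sphere of $\mathbb C^d$ gives
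$$\Pr(\|X\|\ge r)\le2\cdot81^de^{-\kappa r^2/8}.$$
Consequently, for each of these measures,
$$\mathbb E(1+\|X\|/s)^C\lesssim1,\qquad\Pr(X\notin\Omega/2)\le e^{-d^{9/5}}.\tag{10}$$

Let $\mathcal G_t=\int_\Omega e^{-F_t}$ and $\mathcal G_*=\int_\Omega e^{-Q/2}=(1-o(1))\mathcal G$. By Jensen's inequality, $\log(\mathcal G_t/\mathcal G_*)$ lies between the means of $Q/2-F_t$ under the two corresponding measures. Lemma 8(b) and (10) give
$$|\log(\mathcal G_t/\mathcal G)|\lesssim d.\tag{11}$$
Since $\psi$ is odd, Lemma 8(c) shows that, under the measure proportional to $e^{-F_1}$,
$$\mathbb E\psi^2\lesssim Lds^8=d^5/L^3\le1/d.\tag{12}$$

Choose an $O(1/\delta)$-Lipschitz function $\chi:\Omega\to[0,1]$ of compact support that equals $1$ on $\Omega/2$. Put $I_t=\int\chi e^{-S^t}dX$. By (10) and (12),
$$\operatorname{Re}I_1=\mathcal G_1\,\mathbb E(\chi\cos\psi)=(1-o(1))\mathcal G_1.$$

Cartan's formula for the pullback of the holomorphic form $e^{-S}dZ$ gives
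$$\partial_te^{-S^t}=\operatorname{div}\big(e^{-S^t}(1+itM)^{-1}iD\big).$$
Integrate by parts. Since $\nabla\chi$ vanishes on $\Omega/2$, (9)–(11) give $|I_1-I_0|\le\mathcal Ge^{-d^{7/4}}$. Lemma 7 and (11) now yield
$$\int\Phi\,du=m\operatorname{Re}I_1+O(\mathcal Ge^{-d^{7/4}})\ge\mathcal Ge^{-d^{1+o(1)}}\ge e^{-Cd^2\log d}.$$
By (2), this contradicts the choice of the sequence. Proposition 6 and Theorem 2 follow. ∎

## 4. Boundedly many rows, and proof of Theorem 3

We use the theorem of Matsumura and Monsky [MaMo]. For $m\ge3$ and $h\ge4$, every nonsingular form of degree $m$ on $\mathbb C^h$ has finite stabilizer in $\mathrm{GL}_h$. For a generic form, the stabilizer consists of the scalar $m$-th roots of unity.

**Lemma 9.** *Let $m\ge3$ and $4\le h_0\le k\le\binom{h_0+1}2$. There is $C$ such that every $\lambda\vdash mn$ with at most $k$ parts and $\lambda_{h_0}\ge C$ occurs.*

*Proof.* A partition $\lambda$ occurs exactly when some nonzero polynomial $f$ on forms of degree $m$ on $\mathbb C^k$ satisfies $f(F\circ b)=\prod_i b_{ii}^{\lambda_i}f(F)$ for all invertible upper triangular $b$. We call $\lambda$ the weight of $f$.

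Put $w=m(m-1)^{k-1}$. For each $h\le k$, a power $\Delta_h$ of the discriminant of $F|_{\mathbb C^h}$ has weight $(w^h)$.

*Claim.* Let $\tau$ have at most $k$ parts and size divisible by $m$, and let $h_0\le h\le k$. Then $\tau+r\cdot(w^h)$ occurs for all large $r$.

Write $\tau=\alpha+\beta$, where $\alpha$ consists of the columns of height at most $h$. Put $F_0=F|_{\mathbb C^h}$ and $F_i=(\partial_iF)|_{\mathbb C^h}$. Define
$$y(F)=\bigotimes_j(F_1\wedge\dots\wedge F_{\beta'_j})\in Y,$$
where $Y$ is the corresponding tensor product of exterior powers of the space of forms of degree $m-1$ on $\mathbb C^h$. If $b$ is upper triangular with leading $h\times h$ block $g$, then
$$y(F\circ b)=\prod_i b_{ii}^{\beta_i}\;y(F)\circ g.$$

Choose $F^\circ$ with $F^\circ_0$ generic and $F^\circ_1,\dots,F^\circ_k$ linearly independent. This is possible because the partial derivatives of a nonsingular form are independent and $k\le\binom{h+m-2}{m-1}$. Then $y(F^\circ)\ne0$.

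In the affine variety of nonsingular forms on $\mathbb C^h$, all $\mathrm{GL}_h$-orbits have equal dimension, so all are closed. Let $\mathrm{GL}_h$ act on the right of $Y\otimes V_\alpha$ by $y\otimes v\mapsto(y\circ g)\otimes g^{-1}v$. The stabilizer of $F_0^\circ$ acts trivially, since $m$ divides $|\tau|$.

So any element of $(Y\otimes V_\alpha)^*$ is the value at $F^\circ_0$ of an equivariant map on its orbit. By reductivity, this map extends to a regular equivariant map $\Theta$ on all nonsingular forms. Let $v_\alpha$ be a highest weight vector, and choose $\Theta$ so that
$$f(F)=\Theta(F_0)\big(y(F)\otimes v_\alpha\big)$$
is nonzero at $F^\circ$. This rational function has weight $\tau$, and $\Delta_h^rf$ is a polynomial for large $r$. The claim follows.

Given $\lambda$, reduce the number of columns of each height modulo $w$. The resulting $\tau$ lies in a finite set and has size divisible by $m$. If $\lambda_{h_0}$ is large, many columns of some height $h\ge h_0$ were removed. Restore these using the claim, and restore the others using (Col). ∎

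We shall repeatedly use the following fact. A list of integers with sum divisible by $m$ splits into *blocks* of at most $m$ entries, each with sum divisible by $m$. This follows by applying the pigeonhole principle to partial sums.

*Proof of Theorem 3.* Choose $h\ge4$ with $k:=\binom{h+1}2\ge m(2mh/\theta+1)$. Let $C\ge mh$ be large enough for Lemma 9 with $h_0=h$.

Split the $\ell=\ell(\lambda)$ rows into blocks. Call a block long if it contains a part of size at least $C$. The number $b$ of long blocks is at least $\max(h,\theta\ell/m)$. Put $r=\lfloor b/h\rfloor\ge\theta\ell/(2mh)$.

Deal the blocks cyclically into $r$ groups, long blocks first. Each group has at least $h$ parts of size at least $C$, and at most $m(\ell/r+1)\le k$ parts in all. Each group occurs by Lemma 9, so $\lambda$ occurs by (Row). ∎

## 5. Proofs of Theorems 4 and 5

**Lemma 10.** *For $m\ge3$ and $A\ge1$ there is $C$ with the following property. If $h\ge C$ and $\lambda\vdash mn$ has at least $Ch^{1/(m-1)}$ columns, all with heights in $[h/A,h]$, then $\lambda$ occurs.*

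*Proof.* For even $m$ this follows from Theorem 3 with $\theta=1/A$.

Let $m$ be odd. Choose $C_1$ with $(m-1)!(A/C_1)^{m-1}\le\frac12$, and put $d_1=\lceil C_1h^{1/(m-1)}\rceil$. By combining blocks of columns and using (Col), we may assume that the number $d$ of columns lies in $[d_1,3d_1]$. Put $\mu=\lambda'$ and
$$p^0_e=(m-1)!\,|\mu|^{1-m}\prod_{a\in e}\mu_a.$$
These numbers lie between a positive constant and $\frac12$. The errors $r_a=\mu_a-\sum_{e\ni a}p_e^0$ are $O(h/d)$. The linear system
$$\binom{d-2}{m-1}y_a+\binom{d-2}{m-2}\sum_by_b=r_a\qquad(1\le a\le d)$$
has a solution with $y_a=O(1/d)$, as one sees by first summing over $a$. Then $p_e=p^0_e+\sum_{a\in e}y_a$ satisfies the hypotheses of Theorem 2 once $h$ is large. ∎

*Proof of Theorem 4.* Put $N=mn$ and $s=\sqrt{6N}/\pi$. Let $\xi_1,\xi_2,\dots$ be independent geometric variables with $\Pr(\xi_j\ge k)=e^{-jk/s}$. Fristedt [Fr] showed that the event $\sum j\xi_j=N$ has probability asymptotic to $(96N^3)^{-1/4}$. Conditional on this event, the partition with $\xi_j$ columns of height $j$ is uniform. So we may discard events of unconditional probability $O(1/N)$.

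The probability of a column taller than $2s\log N$ is $O(N^{-3/2})$.

Fix an integer $h_0\ge60m$ that is at least the constant of Lemma 10 for $A=320$. Consider the intervals $(h,2h]$ with $h=2^ih_0$, $i\ge0$ and $2h\le\frac1{20}s\log N$. Each contains $J\ge h/(2m)\ge30$ integers $j\equiv1\pmod m$. For these $j$ and large $N$,
$$\mathbb E\xi_j\ge\frac s{2h}N^{-1/20}\ge N^{2/5}/J.$$
With $t=N^{1/3}$, we have $\mathbb Ee^{-\xi_j/t}\le(1+\mathbb E\xi_j/(2t))^{-1}$. By Markov's inequality, these $J$ variables have sum at most $t$ with probability at most
$$e\big(1+N^{1/15}/(2J)\big)^{-J}\le e\big(1+N^{1/15}/60\big)^{-30}=O(N^{-2}).$$
There are $O(\log N)$ intervals. So we may assume that each contains the heights of more than $N^{1/3}$ columns of height $\equiv1\pmod m$.

Group the columns by interval, putting all shorter columns in the first group and all taller ones in the last. Working upwards, move fewer than $m$ columns from each group to the next so that every group has size divisible by $m$. Use for this only columns whose heights are $\equiv1\pmod m$ and lie in that group's own interval.

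The first group has at most $2h_0$ rows, and its $h_0$-th row has length at least $N^{1/3}-m$. It occurs by Lemma 9.

In every other group the heights exceed $h_0$, lie within a factor $320$ of one another, and are $O(\sqrt N\log N)$. Each such group has at least $N^{1/3}-m$ columns, so it occurs by Lemma 10. Now apply (Col). ∎

*Proof of Theorem 5.* A nonzero invariant of degree $n>0$ exists exactly when $d=mn/\ell$ is an integer and $(d^\ell)$ occurs. Put $d_*=((m-1)!\,\ell)^{1/(m-1)}$.

If $(d^\ell)$ occurs, there is a set family of that type. So $\ell\le\binom{d-1}{m-1}$, which forces $d>d_*$.

Conversely, suppose $m\mid d\ell$ and $(1+\theta)d_*\le d\le3(1+\theta)d_*$. For large $\ell$, the constant weights $p_e=\ell/\binom{d-1}{m-1}$ are bounded away from $0$ and $1$. So $(d^\ell)$ occurs by Theorem 2. Every larger multiple of $m/\gcd(m,\ell)$ is a sum of such values of $d$, and (Col) finishes the proof. ∎
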